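# Determinacy in Higher-Order Arithmetic: A Short Proof and the Limit Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera and Kouptchinsky stated level-by-level bounds on the strength of determinacy for finite differences of $\Sigma^0_{1+\gamma+2}$ sets, over Kripke–Platek set theory with $\gamma$ iterated power sets. We give a short, self-contained proof of their lower bound for every recursive $\gamma$ and of their upper bound for every successor $\gamma$. For limit $\gamma$ we show that their upper bound is false, and we prove the correct one. The case $\gamma=0$ of the argument gives the Montalbán–Shore theorem.

*MSC (2020):* 03B30, 03D60, 03E60, 03F35.

## 1 Introduction

In a Gale–Stewart game, Players I and II take turns choosing natural numbers, and a set of infinite sequences decides who has won. Martin [11] proved that one of them has a winning strategy whenever this set is Borel. Friedman [7] had already shown that any proof must iterate the power set operation, and by work of Martin [12] each further Borel level costs one more iteration. This article is about how much Separation is needed once the right number of power sets is present.

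Write $\mathsf{KP}^\gamma$ for $\mathsf{KP}$ + "$\gamma$ is wellordered" + "$\mathcal P^\gamma(\mathbb N)$ exists". Write $\mathsf{KP}^\gamma_m$ for its extension by $\Sigma_m$-Collection and $\Delta_m$-Separation. In set-theoretic form, the result for second-order arithmetic is as follows.

**Theorem 1.1** (Montalbán and Shore [13]). *For $n\ge1$, $(\Sigma^0_3)_n$-determinacy is provable in $\mathsf{KP}+\Sigma_{n+1}$-Separation, but not in $\mathsf{KP}^0_{n+1}$.*

The case $n=1$ is due to Welch [15]. For finer calibrations by nested elementary extensions, see Aguilera and Welch [2] and the account in [16].

Hachtman [10] found the exact strength of $\Sigma^0_{1+\gamma+2}$-determinacy for successor $\gamma$, and it is lower than Theorem 1.1 suggests. Aguilera and Kouptchinsky [1, Theorem 1.3] then treated the difference hierarchy. Their theorem says that, for $1\le\gamma<\omega_1^{\mathsf{CK}}$, $(\Sigma^0_{1+\gamma+2})_n$-determinacy is provable in $\mathsf{KP}^\gamma+\Sigma_n$-Separation but not in $\mathsf{KP}^\gamma_n$. We prove the following.

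**Theorem 1.2.** *Let $n\ge1$ and $\gamma<\omega_1^{\mathsf{CK}}$. Put $m=n$ if $\gamma$ is a successor, and $m=n+1$ otherwise. Then:*

1. *$\mathsf{KP}^\gamma+\Sigma_m$-Separation proves $(\Sigma^0_{1+\gamma+2})_n$-determinacy; but*
2. *$\mathsf{KP}^\gamma_m$ does not.*

For successor $\gamma$ this is exactly the theorem of [1], and for $\gamma=0$ it is Theorem 1.1. For limit $\gamma$, part 2 is stronger than the unprovability statement of [1], while part 1 is weaker than their provability statement. This loss is unavoidable. Since $\mathsf{KP}^\gamma_{n+1}$ proves $\Sigma_n$-Separation, part 2 yields:

**Corollary 1.3.** *If $\gamma<\omega_1^{\mathsf{CK}}$ is a limit and $n\ge1$, then $\mathsf{KP}^\gamma+\Sigma_n$-Separation does not prove $(\Sigma^0_{1+\gamma+2})_n$-determinacy. Thus the first half of [1, Theorem 1.3] is false at every limit $\gamma$.*

The step that fails is the computation of the complexity of the relations $P^s(T)$ in [1, §4]. It identifies the game on an arbitrary subtree of the unravelled tree with the game on its projection. However, a subtree of a covering need not cover its projection.

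We prove part 2 in §3. The players produce theories of levels of $L$, as in Friedman's game, and must meet an alternating list of conditions, as in [13]. We compare the two models by a variant of the relations $D_\gamma$ of [1], which follow Martin's refinement of Friedman's argument. The simplification lies in the conditions. In [13] and [1], the players must show that certain sets of ordinals have least elements, and elementarity is extracted from this by Skolem hull arguments. We ask a player directly for an elementary extension of the common part of the two models. This has the right complexity because each least witness in one model has only one possible partner in the other. One player is tested at each level, and $n=1$ needs no separate treatment.

We prove part 1 in §4. We use the version of unravelling in which one player proposes a set and the other accepts or challenges it. It is due to Martin [12], with ideas of Moschovakis and Hurkens; see [4]. We always let the same player propose. For successor $\gamma$ her strategies are then small enough to form a set, which saves one quantifier.

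The unravelled game is solved by a reorganization of Martin's argument for differences, presented in [13], which extends that of Davis [5]. We replace its local witnesses by traps and attractors, as used for parity games by Zielonka [17] and Grädel and Walukiewicz [8]. The alternation of traps resembles that in [9].

## 2 Preliminaries

### 2.1 The pointclasses

Fix $n$, $m$ and a notation for $\gamma$ as in Theorem 1.2, and put $r=1+\gamma$. We identify ordinals up to $\gamma$ with their notations. Pointclasses are lightface. As in [1], at a limit $\lambda$ the $\Sigma^0_\lambda$ sets are the effective unions of sets from lower levels, and $\mathcal P^\lambda(\mathbb N)=\bigcup_{\xi<\lambda}\mathcal P^\xi(\mathbb N)$.

A game is $(\Sigma^0_\xi)_n$ if there are $\Sigma^0_\xi$ sets $S_1\supseteq\dots\supseteq S_n$ such that one of the players wins exactly the plays lying in an odd number of the $S_j$. For determinacy it does not matter which player this is, since a dummy move exchanges them. We write $\mathsf{Det}$ for $(\Sigma^0_{r+2})_n$-determinacy, and $\bar X$ for the opponent of a player $X$.

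### 2.2 Admissible sets

As in [1], $\mathsf{KP}$ includes Infinity and the full Foundation scheme. We use the following standard facts [3, 6, 14].

**(K1)** Over $\mathsf{KP}$, $\Sigma_m$-Collection implies $\Sigma_{m-1}$-Separation and $\Delta_m$-Separation.

To see this, let $\varphi$ be $\Pi_j$ with $j<m$, and suppose $\neg\exists y\,\varphi(x,y)$ is equivalent to a $\Sigma_m$ formula. Collection gives a set $v$ containing a witness for each $x\in u$ that has one. So $\{x\in u:\exists y\,\varphi\}$ is the projection of a $\Pi_j$ subset of $u\times v$. Now induct on $j$.

**(K2)** $\mathsf{KP}+\Sigma_1$-Separation proves that every wellfounded relation has a collapsing function and a rank function.

**(K3)** If $\beta$ is a limit of admissibles, then $\Pi^1_1$ statements are absolute for $L_\beta$ and are $\Sigma_1$ over it. If $L_\beta\models\mathsf{KP}+\Sigma_2$-Collection, then $\beta$ is such a limit.

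**(K4)** $\mathsf{KP}+V=L$ proves condensation and its usual consequences. The set $\mathcal P^\gamma(\mathbb N)$ exists if and only if $\aleph_\gamma$ does, and then it has that size. If $\lambda$ is an uncountable cardinal, then $L_\lambda\prec_1L$. If $\lambda$ is a successor cardinal, then $L_\lambda$ satisfies $\mathsf{KP}$ with full Collection. The order $<_L$ is $\Delta_1$, has the order type of the ordinals, and has each level of $L$ as an initial segment.

## 3 Unprovability of Determinacy

Part 2 of Theorem 1.2 follows from this:

**Theorem 3.1.** *If $\theta$ is least such that $L_\theta\models\mathsf{KP}^\gamma_m$, then $\mathsf{Det}$ fails in $L_\theta$.*

Suppose it holds there. Then $L_\beta\models\mathsf{Det}$ for some limit of admissibles $\beta\le\theta$: take $\omega_1^{L_\theta}$ if $\gamma\ge1$, and $\theta$ itself if $\gamma=0$. Fix the least such $\beta$.

The ordinal $\beta$ is not admissible. Otherwise Collection and (K3) would put winning strategies for all the countably many games into one $L_\xi$ with $\xi<\beta$. The limit of the next $\omega$ admissibles above $\xi$ would then be a smaller example.

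Let $\mathsf{KP}\ell$ be $\mathsf{KP}$ with Collection replaced by "every set belongs to an admissible set". Let $\mathsf T$ consist of $\mathsf{KP}\ell+V=L+\mathsf{Det}$ and the assertion that no level of $L$ satisfies these axioms. Up to isomorphism, $L_\beta$ is the only wellfounded model of $\mathsf T$.

Every completion of $\mathsf T$ has definable Skolem functions, so it has a term model whose full diagram is uniformly recursive in the completion. The term model of $\mathrm{Th}(L_\beta)$ is wellfounded, so it is $L_\beta$. In particular, $L_\beta$ is pointwise definable.

In our game each player produces a set of sentences, by accepting or rejecting the $i$th sentence on his or her $i$th turn.

**Lemma 3.2.** *There is a $(\Sigma^0_{r+2})_n$ game such that:*

1. *if I plays $\mathrm{Th}(L_\beta)$, she wins;*
2. *if II plays $\mathrm{Th}(L_\beta)$ and I does not, he wins.*

*Proof of Theorem 3.1.* Some $\sigma\in L_\beta$ wins this game in $L_\beta$, and hence in $V$ by (K3). By 1, it is a strategy for I. By 2, it plays $\mathrm{Th}(L_\beta)$ when II does. So $\sigma$ produces $\mathrm{Th}(L_\beta)$ when II copies its moves, and $\mathrm{Th}(L_\beta)\in L_\beta$. As $L_\beta$ is pointwise definable, this contradicts Tarski's theorem. ∎

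It remains to prove Lemma 3.2.

### 3.1 The common part

**Rule 1.** Player I loses unless she plays a completion of $\mathsf T$ whose term model $M_{\rm I}$ is an $\omega$-model. If she does, II loses unless he does likewise, with term model $M_{\rm II}$, and plays a different theory.

These requirements are $\Pi^0_2$. Call a play *relevant* if both players obey Rule 1 and one of them plays $\mathrm{Th}(L_\beta)$. We must arrange that this player wins. Complexities will be computed on all plays obeying Rule 1, but we only need to know what our formulas mean in relevant plays.

In a relevant play, write $M=L_\beta$ for the wellfounded model and $N$ for the other, which is illfounded. We use the same letters for the corresponding players. Let $\alpha$ be the order type of the standard ordinals of $N$. It is a limit ordinal above $\omega$, and we regard $L_\alpha$ as an initial segment of $N$.

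**Lemma 3.3.** *If $b\in N$ is nonstandard and $L_\alpha\prec_kL_b^N$, then $L_\alpha\models\Sigma_{k+1}$-Collection.*

*Proof.* Suppose $L_\alpha\models\forall x\in u\,\exists y\,\varphi(x,y)$, with $\varphi$ in $\Pi_k$. In $N$, let $c$ be least such that for each $x\in u$ there is $y\in L_c$ with $L_b\models\varphi(x,y)$. Every nonstandard $c\le b$ has this property, so the least one is standard. Then $L_c$ is the required bound. ∎

Taking $k=0$ shows that $\alpha$ is admissible, so $\alpha\ne\beta$. Also $L_\beta$ is not a level of $N$, because $N\models\mathsf T$. Hence $\alpha<\beta\le\theta$.

Let $\langle\kappa_\xi:\xi<\rho\rangle$ enumerate the infinite cardinals of $L_\alpha$, and put $\kappa_\rho=\alpha$. We have $\rho\le\gamma+1$, since otherwise $L_{\kappa_{\gamma+1}}\models\mathsf{KP}^\gamma_m$ by (K4). The sequence $\langle\kappa_\eta:\eta\le\xi\rangle$ is continuous. For $\xi<\rho$ it belongs to $L_\alpha$. For $\xi=\rho$ it belongs to $M$ but not to $N$.

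### 3.2 Recognizing the cardinals

Let $\kappa$ and $c$ be ordinals of one of the models. In that model, let $d>c$ be least such that $L_d$ contains an injection of $c$ into $\kappa$. Let $f$ be the $<_L$-least map of $\kappa$ onto $d$. If these exist, the *$\kappa$-code* of $c$ is the structure on $\kappa$ with the two relations $f(u)<f(v)$ and $f(u)=c$.

**Definition 3.4.** Let $s$ and $s'$ be sequences of ordinals, one from each model. We define relations $E_\xi$ between the ordinals of the two models, using only the entries of $s$ and $s'$ with index below $\xi$.

- $E_0$ relates corresponding natural numbers.
- $E_\lambda=\bigcup_{\xi<\lambda}E_\xi$ for limit $\lambda$.
- $c\,E_{\xi+1}\,c'$ holds if the $s(\xi)$-code of $c$ and the $s'(\xi)$-code of $c'$ exist and agree on all $E_\xi$-related arguments.

A sequence $s=\langle s(\eta):\eta\le\xi\rangle$ of ordinals in either model is *certified* under the following conditions.

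- For $\xi=0$: $s(0)=\omega$.
- For limit $\xi$: $s{\restriction}(\eta+1)$ is certified for all $\eta<\xi$, and the model satisfies $s(\xi)=\sup_{\eta<\xi}s(\eta)$.
- For $\xi=\eta+1$: $s{\restriction}\xi$ is certified, and the other model has a certified $s'$ of length $\xi$ for which the ordinals below $s(\xi)$ are exactly those with an $E_\xi$-partner.

A player *reaches* $\xi$ if his or her model contains a certified sequence of length $\xi+1$.

By effective transfinite recursion, $E_\xi$ is $\Sigma^0_{1+\xi}$ and $E_{\xi+1}$ is $\Pi^0_{1+\xi}$. Hence the requirement on $s(\eta+1)$ in the last clause is $\Pi^0_{1+\eta+2}$. It follows that being certified of length $\xi+1$ is $\Sigma^0_{1+\xi+2}$. For limit $\xi$ it is even $\Pi^0_\xi$, being a conjunction of conditions of lower level, and for $\xi=0$ it is recursive. Therefore
$$\text{“reaches }\xi\text{” is }\Sigma^0_{1+\xi+2},\text{ and is }\Sigma^0_{1+\xi+1}\text{ if }\xi\text{ is not a successor.}\tag{1}$$
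This drop in complexity is the source of Corollary 1.3.

**Lemma 3.5.** *In a relevant play:*

1. *if $\xi\le\rho$ and both $s$ and $s'$ begin with $\langle\kappa_\eta:\eta<\xi\rangle$, then $E_\xi$ is the identity on $\kappa_\xi$;*
2. *a sequence of length $\xi+1$ is certified if and only if $\xi\le\rho$ and it equals $\langle\kappa_\eta:\eta\le\xi\rangle$.*

*Thus $M$ reaches exactly the $\xi\le\rho$, and $N$ reaches exactly the $\xi<\rho$.*

*Proof.* We prove 1 by induction. Only the step from $\xi$ to $\xi+1$ needs an argument. If $c<\kappa_{\xi+1}$, then by (K4) its $\kappa_\xi$-code is computed inside $L_\alpha$. It is therefore the same in both models, so $c\,E_{\xi+1}\,c$.

Conversely, suppose $c\,E_{\xi+1}\,c'$. Since $E_\xi$ is the identity on $\kappa_\xi$, the two codes are equal. So the corresponding structures $(d,<,c)$ and $(d',<,c')$ are isomorphic. One of them is wellfounded, so $d=d'<\alpha$ and $c=c'$. Finally, $L_d$ contains an injection of $c$ into $\kappa_\xi$, so $c<\kappa_{\xi+1}$.

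Part 2 follows by induction from part 1 and the last paragraph of §3.1. Neither model has a certified sequence of length $\rho+2$, because that would require both to have one of length $\rho+1$. ∎

### 3.3 The game

Let $\gamma^-=\gamma-1$ if $\gamma$ is a successor, and $\gamma^-=\gamma$ otherwise. By (1), "reaches $\xi$" is uniformly $\Sigma^0_{r+1}$ for $\xi\le\gamma^-$.

**Rule 2.** Suppose Rule 1 is obeyed but the players do not both reach $\gamma^-$. Then II wins if and only if he reaches some $\xi\le\gamma^-$ that I does not reach.

Given certified sequences of length $\gamma+1$ in both models, write $x\sim x'$ if the positions of $x$ and $x'$ in $<_L$ are $E_{\gamma+1}$-related. This relation is $\Pi^0_r$. In a relevant play, such sequences exist just when $\rho=\gamma+1$, and then $\sim$ is the identity on $L_\alpha$.

A player $X$ *passes test $0$* if $X$ reaches $\gamma$. For $k\ge1$, $X$ *passes test $k$* if there are certified sequences of length $\gamma+1$ in both models, and ordinals $a\in M_X$ and $a'\in M_{\bar X}$, such that:

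- **(i)** $a$ has no $\sim$-partner;
- **(ii)** for every $\Pi_{k-1}$ formula $\varphi$ and all tuples $\bar p\sim\bar p'$, if $L_a\models\exists y\,\varphi(\bar p,y)$, then $L_{a'}\models\exists y\,\varphi(\bar p',y)$ and the two $<_L$-least witnesses are $\sim$-related.

Each of (i) and (ii) has number quantifiers $\forall$ in front of a Boolean combination of $\Pi^0_r$ conditions, so each is $\Pi^0_{r+1}$. Hence every test is $\Sigma^0_{r+2}$.

**Rule 3.** In the remaining plays, the $n$ tests numbered $m-n,\dots,m-1$ are taken in order by II, I, II, and so on. The first player to fail a test loses. If all are passed, the player who took the last one wins.

For a relevant play, consider the statement
$$(*_k)\qquad\rho=\gamma+1,\text{ and }L_\alpha\prec_kL_b^N\text{ for some nonstandard }b.$$

**Lemma 3.6.** *In a relevant play:*

1. *if $N$ passes test $k$, then $(*_k)$ holds;*
2. *if $(*_k)$ holds, then $M$ passes test $k+1$;*
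3. *$(*_{m-1})$ fails.*

*Proof.* For 1, $N$ reaches $\gamma$, so $\rho=\gamma+1$. This settles $k=0$. If $k\ge1$, then $a$ is nonstandard by (i). By (ii), every $\Sigma_k$ statement true in $L_a^N$ with parameters in $L_\alpha$ has a witness in $L_\alpha$. So $L_\alpha\prec_kL_a^N$ by the Tarski–Vaught test.

For 2, take $a=\alpha$ and $a'=b$. A $\Pi_k$ formula with parameters in $L_\alpha$ and a witness in $L_\alpha$ has the same least witness in $L_b^N$.

For 3, $(*_{m-1})$ would give $L_\alpha\models\mathsf{KP}^\gamma_m$, by Lemma 3.3, (K1) and (K4). But $\alpha<\theta$. ∎

*Proof of Lemma 3.2.* Let $G$ be the set of plays that II wins under Rules 1 and 2. Let $S_j$ be the set of plays governed by Rule 3 in which the first $j$ tests are passed. These sets are $\Sigma^0_{r+2}$. Player II wins exactly the plays lying in an odd number of the sets $G\cup S_1\supseteq S_2\supseteq\dots\supseteq S_n$. So the game is $(\Sigma^0_{r+2})_n$.

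Rule 1 gives the required outcome whenever it decides the play, so consider a relevant play. If $\rho\le\gamma^-$, then Rule 2 applies, and $M$ wins by Lemma 3.5.

Suppose $\rho>\gamma^-$. Then $M$ would pass the first test. For successor $\gamma$ this is test $0$, and $\rho\ge\gamma$. Otherwise it is test $1$, and $(*_0)$ holds. Any later test is taken by $M$ just after $N$ has passed the preceding one, so $M$ passes it by Lemma 3.6. Finally, $N$ cannot pass test $m-1$. Hence $M$ wins. ∎

## 4 Provability of Determinacy

**Theorem 4.1.** *$\mathsf{KP}^\gamma+\Sigma_m$-Separation proves $\mathsf{Det}$.*

We reason in this theory, and begin by passing to $L$.

### 4.1 Passing to the constructible universe

**Lemma 4.2.** *There is a transitive model $\mathcal M$ of $\mathsf{KP}^\gamma+V=L$, either $L$ or one of its levels, in which every set belongs to some level $L_\beta\in\mathcal M$ with $L_\beta\prec_m\mathcal M$.*

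*Proof.* By $\Sigma_1$-Separation and Collection, $\mathcal P^\gamma(\mathbb N)\cap L$ is contained in some $L_\eta$. The iterated power sets of $L$ are then computed in $L$ by the recursion $Q_{\xi+1}=\{x\in L_\eta:x\subseteq Q_\xi\}$. So $L\models\mathsf{KP}^\gamma$.

Let $\kappa=\aleph_\gamma^L$. Let $\mathcal M=L_\lambda$ if $\lambda=\aleph_{\gamma+1}^L$ exists, and $\mathcal M=L$ otherwise. In $\mathcal M$, every nonempty set is a surjective image of $\kappa$.

We show by induction on $j\le m$ that each $p\in\mathcal M$ lies in a level $L_\beta\in\mathcal M$ with $L_\beta\prec_j\mathcal M$. The case $j=0$ is trivial. Let $j\ge1$. For $\varphi$ in $\Pi_{j-1}$ and $\bar\xi\in\kappa^{<\omega}$, let $h(\varphi,\bar\xi)$ be the first coordinate of the $<_L$-least pair $(y,z)$ with $\mathcal M\models\varphi(\bar\xi,\kappa,p,y,z)$, if there is one.

By the induction hypothesis, $h(\varphi,\bar\xi)=y$ if and only if this is true in some limit level that is $\Sigma_{j-1}$-elementary in $\mathcal M$. So $h$ is $\Sigma_j$. Its range $H$ meets every nonempty set that is $\Sigma_j$-definable from elements of $H$, whence $H\prec_j\mathcal M$. Also $H$ includes $\kappa\cup\{\kappa,p\}$, so it is transitive.

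By $\Sigma_j$-Separation, the domain of $h$ and the relation $h(d)\in h(d')$ on it are sets. This relation is wellfounded. Its collapsing function, given by (K2), equals $h$ by induction. So $H$ is a set, and $H=L_\beta$ by condensation. If $\mathcal M=L_\lambda$, then $h\in L$, so $\beta<\lambda$. ∎

In particular, $\mathcal M$ satisfies $\Sigma_1$-Separation. A strategy that wins a Borel game in $\mathcal M$ therefore wins it in $V$, because by (K2) the tree associated with this $\Pi^1_1$ statement has a rank function in $\mathcal M$. From now on we work in $\mathcal M$.

Fix a game given by $\Sigma^0_{r+2}$ sets $S_1\supseteq\dots\supseteq S_n$. Let P be the player who wins the plays lying in an odd number of them, and let Q be the other.

### 4.2 Unravelling

A *game tree* is a tree of finite sequences in which every node is owned by P or by Q. The owner of a terminal node is *stuck* there. We write $[T]$ for the set of infinite branches of $T$.

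A *strategy* for $X$ is a subtree containing the root, exactly one successor of each of its nodes owned by $X$, and all successors of its other nodes. Thus it never leaves $X$ stuck. A strategy *of length $l$* is defined in the same way, except that it stops at the nodes of length $l$.

**Definition 4.3.** A *covering* of $T$ is a game tree $T'$ with two maps $e$ and $\phi$ such that:

- $e:T'\to T$ preserves length and order;
- $\phi$ sends strategies of finite length in $T'$ to strategies in $T$ of the same length and for the same player, and commutes with truncation, so that it also acts on full strategies;
- for each strategy $\sigma$ in $T'$, every infinite branch of $\phi(\sigma)$ is the image under $e$ of a branch of $\sigma$.

The covering is *trivial up to $l$* if the trees agree up to length $l$, owners included, and both maps are the identity there. The *lift* of a set of branches is its preimage under $e$.

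Coverings compose. Let $T_0$ be the tree of our game with two passes inserted before each move. Thus nodes of length $3i$ belong to P, nodes of length $3i+1$ belong to Q, and all of these have exactly one successor. We say that round $i$ is *idle* in any tree with this property.

**Lemma 4.4** (Martin). *Suppose round $i$ is idle in $T$, and $O\subseteq[T]$ is open. There is a covering of $T$, trivial up to $3i$, in which the lift of $O$ is decided at length $3i+2$ and the other idle rounds stay idle.*

*Proof.* Write $O$ as the set of branches meeting an antichain $A$, all of whose nodes have lengths $3j+2$ with $j\ge i$.

At a node $p$ of length $3i$, instead of passing, P names a set $Z\subseteq A$ of extensions of $p$. Instead of passing, Q either accepts $Z$ or challenges some $u\in Z$. Play continues as in $T$, with these changes:

- After an acceptance, each $u\in A$ is terminal. It is owned by Q if $u\in Z$, and by P otherwise.
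- After a challenge of $u$, only nodes comparable with $u$ are allowed.

The map $e$ restores the two passes. An infinite branch projects into $O$ if and only if Q challenged.

Let $\sigma$ be a strategy for P which names $Z$ at $p$. Then $\phi(\sigma)$ follows $\sigma$ as if Q had accepted, until the play meets some $u\in A$, if it ever does. Since $\sigma$ does not leave P stuck, $u\in Z$. From then on $\phi(\sigma)$ follows $\sigma$ as if Q had challenged $u$.

Let $\sigma$ be a strategy for Q. Let $Z$ consist of the extensions of $p$ in $A$ that $\sigma$ never challenges, whatever P names at $p$. If P names $Z$, then $\sigma$ must accept. The strategy $\phi(\sigma)$ follows this run until the play meets some $u\in A$, if it ever does. Since $\sigma$ does not leave Q stuck, $u\notin Z$. From then on $\phi(\sigma)$ follows the run in which P named the $<_L$-least set to which $\sigma$ replies by challenging $u$.

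In both cases, $\phi(\sigma)$ up to length $l$ depends only on $\sigma$ up to length $l$, and each of its branches is the image of a branch of $\sigma$. ∎

**Lemma 4.5.** *There is a covering $T$ of $T_0$, of size at most $\aleph_\gamma$, in which every $\Sigma^0_r$ set lifts to an open set. If $\gamma=\delta+1$, then each node of $T$ owned by Q has at most $\aleph_\delta$ successors.*

*Proof.* Let $O_{\xi,i}$, for $i<\omega$, enumerate the $\Sigma^0_{1+\xi}$ sets. Fix an injection $t:\omega\cdot\gamma\to\omega$ which is increasing on each *block* $\{\omega\xi+i:i<\omega\}$. We build trees $T_\nu$ for $\nu\le\omega\cdot\gamma$, each covering all the earlier ones, and take $T$ to be the last.

*Successor steps.* For $\nu=\omega\xi+i$, obtain $T_{\nu+1}$ from $T_\nu$ by applying Lemma 4.4 to round $t(\nu)$ and the lift of $O_{\xi,i}$. This lift is open already in $T_{\omega\xi}$. Indeed, for $\xi>0$ it is a union of complements of sets that the earlier blocks have made clopen. For the same reason, the sets $O_{\gamma,i}$ lift to open sets in $T$.

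*Limit steps.* For each $l$, all but finitely many steps are trivial up to $l$. So at a limit $\nu$ the earlier trees stabilize at every length, and we let $T_\nu$ be their limit. The maps from $T_\nu$ to an earlier $T_{\nu_0}$ are defined at length $l$ by composing the finitely many intermediate steps that are not trivial up to $l$.

To check the last clause of Definition 4.3, let $\sigma$ be a strategy in $T_\nu$. Choose $\nu_0<\nu_1<\cdots$ cofinal in $\nu$, and let $\sigma_i$ be the image of $\sigma$ in $T_{\nu_i}$. Given a branch $x_0$ of $\sigma_0$, choose successively the $<_L$-least branch $x_{i+1}$ of $\sigma_{i+1}$ that projects to $x_i$. The $x_i$ stabilize at every length, and their limit is a branch of $\sigma$ that projects to $x_0$.

*Sizes.* We show by induction that $|T_{\omega\xi}|\le\aleph_\xi$. At a step $\nu$ of block $\xi$, the previous steps of the block have used only rounds before $t(\nu)$. So the extensions in $T_\nu$ of any node of length $3t(\nu)$ project injectively into $T_{\omega\xi}$. We may therefore record the new moves of P as subsets of $T_{\omega\xi}$, and the challenges of Q as elements of $T_{\omega\xi}$.

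It follows that the trees produced by this block have size at most $\aleph_{\xi+1}$, and that in them Q has at most $\aleph_\xi$ moves at each node. For limit $\xi$, the tree $T_{\omega\xi}$ is contained in the union of countably many earlier trees, so the bound persists.

In particular, each step needs only the power set of a set of size at most $\aleph_\xi$, where $\xi<\gamma$. This can be computed from the parameter $\mathcal P^\gamma(\mathbb N)$. So the construction is a $\Sigma_1$ recursion, which is available in $\mathsf{KP}$. ∎

It suffices to find a winning strategy in $T$, since $\phi$ maps it to one in $T_0$. We keep the name $S_j$ for the lifts, which are now countable unions of countable intersections of open sets. So
$$S_j=\bigcup_{k<\omega}B_{j,k},\qquad B_{j,k}=\{x\in[T]:x\text{ meets }F_{j,k}\text{ infinitely often}\},$$
for suitable sets of nodes $F_{j,k}$. To put an intersection $\bigcap_lO_l$ of open sets in this form, assign to each node $p$ the largest $l\le|p|$ such that $p$ has already entered $O_0,\dots,O_{l-1}$. Then take the nodes at which this number increases.

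Finally, prolong each terminal node by a single infinite branch. Add the new nodes to $F_{1,0}$ if Q was stuck, and to none of the $F_{j,k}$ if P was stuck. The stuck player then loses the new branch. So we may assume that $T$ has no terminal nodes.

### 4.3 The difference hierarchy

Let $W_X\subseteq[T]$ be the winning set of $X$. Let $X_j$ be P for odd $j$ and Q for even $j$. With $S_0=[T]$ and $S_{n+1}=\emptyset$, we have $S_j\setminus S_{j+1}\subseteq W_{X_j}$. We write $\neg$ for complement in $[T]$.

An *arena* is a subtree $U$ of $T$, rooted at any node, in which every node has a successor. We write $[U]$ for the set of branches of $T$ that run in $U$ from its root onwards. The *cone* of $U$ at $q\in U$ is the part of $U$ from $q$ onwards.

For arenas $V\subseteq U$, write $V\le_XU$ if $V$ contains all successors in $U$ of each of its nodes owned by $\bar X$. Thus $X$ can keep the play in $V$ once it is there. The relation $\le_X$ is transitive, and a cone of $U$ is $\le_XU$ for both players $X$.

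**Definition 4.6.** We define *classes* of arenas, each with a depth and each belonging to a player.

- The class of depth $0$ is $\mathcal H_0=\{U:[U]\subseteq W_{\rm P}\}$. It belongs to P.
- Let $\mathcal H$ be a class of depth $d$ belonging to $\bar X$. Put
$$\mathcal H^\perp=\{U:\text{no }V\le_{\bar X}U\text{ is in }\mathcal H\}.$$
If $C$ is $[T]$ or one of the sets $W_X\cup\neg B_{j,k}$, then $\{U\in\mathcal H^\perp:[U]\subseteq C\}$ is a class of depth $d+1$ belonging to $X$.

So a class of depth $d$ belongs to $X_{d+1}$. Every class belonging to $X$ has the form $\{U\in\mathcal H^\perp:[U]\subseteq C\}$ with $C\supseteq W_X$, where at depth $0$ we take $\mathcal H$ to be empty. It is closed under passing to $\le_{\bar X}$-subarenas, and in particular to cones.

**Lemma 4.7.** *The classes of depth at most $n$ are uniformly $\Sigma_m$.*

*Proof.* The statement $[U]\subseteq C$ is $\Pi_1$. As $C$ is Borel, the statement says that a certain tree computed from $U$ has no infinite branch. By (K2), this is equivalent to the existence of a rank function, so it is $\Delta_1$. Thus $\mathcal H_0$ is $\Delta_1$, and classes of depth $d\ge1$ are $\Pi_d$. This suffices when $m=n+1$.

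Now let $\gamma=\delta+1$. An arena $V\le_{\rm P}U$ in $\mathcal H_0$ can be thinned out so that P has only one move at each of her nodes. By Lemma 4.5, it then has size at most $\aleph_\delta$.

The subsets of $T$ of size at most $\aleph_\delta$ form a set. Indeed, $T$ injects into $\mathcal P(\aleph_\delta)$, so they are coded by subsets of $\aleph_\delta\times\aleph_\delta$. Hence the quantifier in the definition of $\mathcal H_0^\perp$ can be bounded. So classes of depth $1$ are $\Delta_1$, and classes of depth $d\ge2$ are $\Pi_{d-1}$. ∎

This lemma justifies all the choices made below. In each construction, take a level $L_\beta\prec_m\mathcal M$ containing the objects given so far. Whether an arena in $L_\beta$ has a subarena in a class of depth at most $n$, with a prescribed root, is decided correctly in $L_\beta$. We always choose the $<_L$-least such subarena, which is again in $L_\beta$. The resulting sets and recursions are definable from $L_\beta$, and so exist in $\mathsf{KP}$.

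**Lemma 4.8.** *Let $\mathcal G$ be a class of depth at most $n$ belonging to $X$, and let $U$ be an arena with root $p$. Either some $V\le_XU$ with root $p$ is in $\mathcal G$, or some $Y\le_{\bar X}U$ with root $p$ is in $\mathcal G^\perp$.*

*Proof.* Write $\mathcal G=\{V\in\mathcal H^\perp:[V]\subseteq C\}$. Let $D$ be the set of roots of the arenas $V\le_XU$ in $\mathcal G$. Choose one such arena $V^q$ with root $q$ for each $q\in D$.

Let $V_0$ be a single node or an arena in $\mathcal G$. Suppose an arena $V$ is obtained by attaching $V^q$ at some nodes $q\in D\setminus V_0$ that are successors of nodes of $V_0$. We claim that $V\in\mathcal G$.

Each branch of $V$ is a branch of one of the pieces, so it lies in $C$. Suppose $Z\le_{\bar X}V$ were in $\mathcal H$. If $Z$ meets some $V^q$, then a cone of $Z$ is $\le_{\bar X}V^q$. Otherwise $V_0$ is an arena and $Z\le_{\bar X}V_0$. Both are impossible, as the pieces are in $\mathcal H^\perp$. This proves the claim.

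Apply the claim to a single node of $U\setminus D$. If $X$ owns it, it has no successor in $D$. If $\bar X$ owns it, it has a successor in $U\setminus D$. So if $p\notin D$, the nodes of $U$ reachable from $p$ without entering $D$ form an arena $Y\le_{\bar X}U$.

Suppose some $V_0\le_XY$ were in $\mathcal G$. Attach $V^q$ at every $q\in D$ that is a successor of a node of $V_0$. The result is $\le_XU$ and is in $\mathcal G$. This puts the root of $V_0$ into $D$, a contradiction. So $Y\in\mathcal G^\perp$. ∎

The next lemma extends the key lemma of Davis [5] to all classes.

**Lemma 4.9.** *Let $\mathcal G$ be a class of depth at most $n$ belonging to $X$, let $U\in\mathcal G$, and let $F$ be a set of nodes. Suppose that $\bar X$ wins every branch of $U$ meeting $F$ infinitely often. Then some $V\le_XU$ in $\mathcal G$ is disjoint from $F$.*

*Proof.* We induct on the depth. At depth $0$, no branch of $U$ meets $F$ infinitely often, so some cone of $U$ is disjoint from $F$.

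At positive depth, write
$$\mathcal G=\{V\in\mathcal H^\perp:[V]\subseteq C\},\qquad\mathcal H=\{V\in\mathcal K^\perp:[V]\subseteq C'\}.$$
Here $C'\supseteq W_{\bar X}$, and $\mathcal K$ is either empty or a class of smaller depth belonging to $X$.

Let $R$ be the set of nodes of $U$ from which $\bar X$ cannot force the play in $U$ into $F$. Its complement in $U$ is generated from $F\cap U$ by the usual induction, which closes off by $\Sigma_1$-Separation and Collection. From outside $R$, player $\bar X$ forces a visit to $F$ by lowering the stage of that induction.

For $q\in R$, the nodes reachable from $q$ within $R$ form an arena $R_q\le_XU$ disjoint from $F$. Apply Lemma 4.8 to $\mathcal H$ and $R_q$. If it yields $Y\le_XR_q$ in $\mathcal H^\perp$, then $Y\in\mathcal G$ and we are done. So suppose that for every $q\in R$ it yields $V^q\le_{\bar X}R_q$ in $\mathcal H$ with root $q$.

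Define $U^+\le_{\bar X}U$, with the same root as $U$, by having $\bar X$ play as follows.

- When the play enters or starts in $R$ at $q$, keep to $V^q$ for as long as the play stays in $R$.
- Outside $R$, force a visit to $F$. At nodes of $F$, move freely.

A branch of $U^+$ either is a branch of some $V^q$ or meets $F$ infinitely often. So $[U^+]\subseteq C'$. But $U^+\notin\mathcal H$, because $U\in\mathcal H^\perp$. Hence some $Z\le_XU^+$ is in $\mathcal K$.

By the induction hypothesis, we may take $Z$ to be disjoint from $F$. Then $Z\subseteq R$, since in $U^+$ every continuation of a node outside $R$ meets $F$. So $Z\le_XV^q$ for some $q$, contradicting $V^q\in\mathcal K^\perp$. ∎

**Lemma 4.10.** *Let $j\le n$, let $\mathcal H$ be a class of depth $j$, let $U\in\mathcal H^\perp$, and let $F$ be a set of nodes. Put $X=X_j$. There is $U^*\le_XU$, with the same root as $U$, such that:*

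- **(a)** *every branch of $U^*$ meeting $F$ infinitely often lies in $W_X\cup\neg S_{j+1}$;*
- **(b)** *no $V\le_{\bar X}U^*$ disjoint from $F$ is in $\mathcal H$.*

*Proof.* We use downward induction on $j$. For $j=n$, take $U^*=U$. For $j<n$, consider the classes
$$\mathcal G_k=\{V\in\mathcal H^\perp:[V]\subseteq W_X\cup\neg B_{j+1,k}\},$$
which have depth $j+1$ and belong to $X$. We claim that for every $k$ and every $Y\in\mathcal H^\perp$, some $V\le_XY$ with the same root is in $\mathcal G_k$.

Otherwise, Lemma 4.8 gives $Y'\le_{\bar X}Y$ in $\mathcal G_k^\perp$. Apply the induction hypothesis to $\mathcal G_k$, $Y'$ and $F_{j+1,k}$, obtaining $Y^*\le_{\bar X}Y'$. By (a), every branch of $Y^*$ meeting $F_{j+1,k}$ infinitely often lies in
$$S_{j+1}\cap(W_{\bar X}\cup\neg S_{j+2})\subseteq W_{\bar X}.$$
Moreover $Y^*\in\mathcal H^\perp$, because $Y^*\le_{\bar X}Y$. So Lemma 4.9, applied to the class $\mathcal H^\perp$, gives $V\le_XY^*$ in $\mathcal H^\perp$ which is disjoint from $F_{j+1,k}$. Then $V\in\mathcal G_k$, contrary to (b) for $Y^*$. This proves the claim.

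Now let $X$ begin by keeping to some $V_0\le_XU$ in $\mathcal G_0$ with the same root as $U$. Suppose that $X$ is keeping to $V_k$, and the play moves to a node $q\in F$. By the claim applied to the cone of $V_k$ at $q$, player $X$ can switch to some $V_{k+1}\le_XV_k$ in $\mathcal G_{k+1}$ with root $q$. Let $U^*$ consist of the nodes that can be reached in this way.

A branch of $U^*$ meeting $F$ infinitely often lies in $W_X\cup\neg B_{j+1,k}$ for every $k$. This gives (a). An arena $V\le_{\bar X}U^*$ disjoint from $F$ involves no switch, so $V\le_{\bar X}V_k$ for one of the arenas $V_k\in\mathcal H^\perp$. This gives (b). ∎

*Proof of Theorem 4.1.* Apply Lemma 4.8 to $\mathcal H_0$ and $T$. In the first case, we get $V\le_{\rm P}T$ containing the root with $[V]\subseteq W_{\rm P}$. In the second case, we get $U\le_{\rm Q}T$ containing the root with $U\in\mathcal H_0^\perp$. Then Lemma 4.10, with $j=0$ and $F=T$, gives $U^*\le_{\rm Q}T$ containing the root with
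$$[U^*]\subseteq W_{\rm Q}\cup\neg S_1=W_{\rm Q}.$$
In either case, choosing one move at each node of the relevant player yields a winning strategy in $T$. By §4.2 and §4.1, the original game is determined. ∎

Theorems 3.1 and 4.1 together prove Theorem 1.2.
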